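# Optimal private hypothesis testing in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known polynomial-time differentially private test for the mean of a $d$-dimensional Gaussian needs up to $d^{1/4}$ times more samples than the best inefficient test. We remove this gap. Our polynomial-time test is optimal up to a factor $\sqrt{\log(1/\rho)}$, where $\rho$ is the separation, and up to a constant when $n=O(d)$. We also determine the statistical limit up to absolute constants, jointly in dimension, privacy, error probability and adversarial contamination. The method is to average a crude semidefinite statistic over random shifts of the data. Finally, we determine the private minimax $L_2$ rates of two-sample and independence testing over Sobolev balls in every regime, which Kim and Schrab left open.

## 1. Results

Two datasets are *neighbours* if they differ in one record. A test is $(\varepsilon,\delta)$-DP if the probabilities $\pi,\pi'$ of either decision on neighbours satisfy $\pi\le e^\varepsilon\pi'+\delta$. It is $\varepsilon$-DP if $\delta=0$. The *sensitivity* of a statistic is its largest change between neighbours.

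Kim and Schrab [14] turn any statistic of finite sensitivity into a valid private permutation test. This leaves two questions: which statistic gives optimal power, and can it be computed? We answer them for the basic high-dimensional and nonparametric testing problems.

### 1.1 High-dimensional mean testing

Given $X_1,\dots,X_n$ i.i.d. from $N(\mu,I_d)$, we test $\mu=0$ against $\|\mu\|\ge\rho$. Put
$$n^*=\frac{\sqrt d}{\rho^2}+\frac{d^{1/3}}{\rho^{4/3}\varepsilon^{2/3}}+\frac1{\rho\varepsilon}.$$
For $\rho,\varepsilon\le1/2$ and constant error probability, the sample complexity bounds for $\varepsilon$-DP tests are as follows.

| | Unlimited time | Polynomial time |
|---|---|---|
| Canonne et al. [5] | $\tilde O\big(n^*+\sqrt d/(\rho\sqrt\varepsilon)\big)$ | $\tilde O\big(\sqrt d/\rho^2+\sqrt d/(\rho\varepsilon)\big)$ |
| Narayanan [15] | $\tilde O(n^*)$ and $\Omega(n^*)$ | $\tilde O\big(\sqrt d/\rho^2+d^{1/4}/(\rho\varepsilon)\big)$ |
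| This paper | $\Theta(n^*)$ | $O\big(n^*\sqrt{\log(1/\rho)}\big)$ |

The near-optimal test in [15] uses a Lipschitz extension with no known efficient algorithm, and [15] raises the question of how many samples polynomial time requires. The same obstacle appears in Hung's recent work on regression [11], whose efficient tests reach the optimal rate when $\varepsilon\gtrsim n^{-1/2}$.

We also allow an adversary to inspect the sample and replace up to $\eta n$ records. Call a test *successful* if it is $\varepsilon$-DP and both its error probabilities are at most $\beta$ against every such adversary.

**Theorem 1.** Let $n,d\ge1$, $\rho>0$, $\varepsilon\in(0,1]$, $\beta\in(0,1/10]$ and $\eta\in[0,1]$. Define
$$\Gamma=\min\Big\{1,\ \rho,\ \rho^2\sqrt{n/d}\Big\},\qquad \ell=\log\frac1\beta,\qquad L=\log\Big(e+\min\Big\{\frac nd,\frac1\rho\Big\}\Big).$$
There are absolute constants $C,c>0$ such that the following hold.

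**(a)** A successful **polynomial-time** test exists if
$$\Gamma\ge C\Big[\sqrt{\frac\ell n}+\sqrt L\Big(\frac{\ell}{n\varepsilon}+\eta\Big)\Big].$$

**(b)** A successful test exists if $\Gamma\ge C\big[\sqrt{\ell/n}+\ell/(n\varepsilon)+\eta\big]$.

**(c)** No successful test exists if $\Gamma\le c\big[\sqrt{\ell/n}+\ell/(n\varepsilon)+\eta\big]$.

Polynomial time means polynomial in $n$, $d$ and the input bit length, with access to standard random variates.

Part (a) is the main result. For $\eta=0$ and constant $\beta$, it gives sample complexity $n^*$ with $\varepsilon$ replaced by $\varepsilon/\sqrt{\log(1/\rho)}$. It gives $O(n^*)$ if $\rho$ is constant or $n^*=O(d)$.

Part (b) removes all logarithmic losses from [15] and gives the sharp dependence on $\beta$. It also removes the logarithms from the robust testing bound $\tilde\Theta(\sqrt d/\rho^2+d\eta^2/\rho^4)$ of [4], for $\rho\le1$ and $\eta$ at most a small multiple of $\rho$. Part (c) is essentially known for constant $\beta$ [4, 15].

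The result extends to the other model studied in [5, 15], where the best bounds were the same as in the table.

**Corollary 2.** Let $\rho,\varepsilon\le1/2$. For product distributions on $\{-1,1\}^d$ with mean $\mu$, a polynomial-time $\varepsilon$-DP test distinguishes $\mu=0$ from $\|\mu\|\ge\rho$, with errors at most $1/10$, using $\tilde O(n^*)$ samples.

### 1.2 Smooth densities

Fix $d,s,R,M$ and $\alpha,\beta>0$ with $\alpha+\beta<1$. Following [14], consider densities $p,q$ on $\mathbb R^d$ with
$$\|p\|_\infty,\|q\|_\infty\le M,\qquad \int\|\omega\|^{2s}\,|\widehat{p-q}(\omega)|^2\,d\omega\le(2\pi)^dR^2. \tag{1}$$
In two-sample testing we observe $n$ points from $p$ and at least $n$ from $q$. In independence testing we observe $n$ pairs with joint density $p$, and $q$ is the product of the two marginals.

Let $\rho^*$ be the infimum of those $\rho$ for which some $(\varepsilon,\delta)$-DP test has level $\alpha$ under every null distribution and power $1-\beta$ whenever (1) holds and $\|p-q\|_2\ge\rho$. Write $\xi=\varepsilon+\log\frac1{1-\delta}$.

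Kim and Schrab prove, for comparable sample sizes,
$$\rho^*\lesssim n^{-\frac{2s}{4s+d}}+(n^{3/2}\xi)^{-\frac{s}{2s+d}}+(n\xi)^{-\frac{2s}{2s+d}}. \tag{2}$$
This is sharp when the first term dominates. For two samples, they also prove it sharp when $\xi\lesssim n^{-1/2}$ and $s\ge d/2$. They leave the other cases open. Kim [13] has since solved the two-sample problem for $L_1$ separation and Hölder densities on a cube. The class (1) allows narrow spikes and unbounded support, and its rate is different.

**Theorem 3.** If $n\xi\ge1$, then for both two-sample and independence testing,
$$\rho^*\asymp n^{-\frac{2s}{4s+d}}+(n\sqrt\xi)^{-\frac{2s}{2s+d}}+(n\xi)^{-\max\left\{\frac12,\ \frac{2s}{2s+d}\right\}}.$$
The rate is attained by a randomization test computed from histogram counts. A version that does not know $s,R,M$ attains it with $n$ replaced by $n/\sqrt{\log\log n}$ in the first term only.

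Thus (2) is polynomially loose inside both regimes left open in [14].

### 1.3 The idea

Earlier private mean tests start from the powerful statistic $\|\sum_i X_i\|^2$ and try to reduce its sensitivity. We start from a statistic of low sensitivity that only separates $\|\mu\|\le r$ from $\|\mu\|\ge Ar$. Here $A$ is a constant, and $r$ may be far above the detection threshold.

We then add one common random vector to all records, a step we call *dithering*. A small mean $\mu$ pushes a fraction of about $\|\mu\|^2/r^2$ of these shifts across the threshold. Averaging over many shifts recovers this signal without increasing the sensitivity.

The crude statistics are semidefinite programs. Using such programs as private scores is an idea from private estimation, for example [10].

## 2. Dithering

In Sections 2–4, $C$ and $c$ denote absolute constants. Let $X$ be the $n\times d$ data matrix, and let $X+\theta$ mean that $\theta$ is added to every record. Standard concentration and random matrix facts are from [3, 16]. We use the Chernoff bound
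$$P(\chi^2_d\le xd)\le(ex)^{d/2}\le\sqrt{ex}\qquad(0<x\le1/e). \tag{3}$$

**Definition.** An *$r$-separator with parameters $(A,\Delta,\sigma)$*, where $A\ge1$, is a statistic $T$ with mean $m(\mu)=E_\mu T$ such that:

1. $T(XO)=T(X)$ for every orthogonal matrix $O$.
2. $T$ has sensitivity at most $\Delta/n$.
3. $E_\mu e^{u(T-m(\mu))}\le e^{u^2\sigma^2/(2n)}$ for all $\mu$ and all real $u$.
4. $m\ge-r$ everywhere, $m(\mu)\le r$ for $\|\mu\|\le r$, and $m(\mu)\ge5r$ for $\|\mu\|\ge Ar$.

Property 2 implies that $T$ takes values in an interval of length $\Delta$. By the bounded differences inequality, it also implies property 3 with $\sigma=\Delta$.

Property 4 says nothing about how $m$ varies inside the ball of radius $r$. Nevertheless, the dithered mean grows quadratically there.

**Lemma 4 (dithering).** Let $T$ be an $r$-separator and put $t=64A^2r^2/d$. Let $\theta=\sqrt{Ut}\,Z$, where $U\sim\mathrm{Unif}[0,1]$ and $Z\sim N(0,I_d)$ are independent. Then $\bar m(\mu)=E\,m(\mu+\theta)$ satisfies
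$$\bar m(\mu)-\bar m(0)\ge\frac{\|\mu\|^2}{64A^2r}\qquad\text{for all }\|\mu\|\le r.$$

*Proof.* The function $m$ is radial by property 1. It is the integral of a bounded function against a shifted Gaussian density, so it is smooth with bounded derivatives.

Let $P_um(\mu)=E\,m(\mu+\sqrt uZ)$ and let $\nabla^2$ denote the Laplacian. Then $\bar m=t^{-1}\int_0^tP_um\,du$. The heat equation $\partial_uP_um=\frac12\nabla^2P_um$ gives
$$\tfrac12\nabla^2\bar m=\frac{P_tm-m}{t}.$$

Let $\|\mu\|\le r$. By (3) with $x=1/16$, we have $\|\sqrt tZ\|\ge2Ar$ with probability at least $1/2$. On this event $\|\mu+\sqrt tZ\|\ge Ar$. Hence $P_tm(\mu)\ge(5r-r)/2=2r$, while $m(\mu)\le r$.

So $\nabla^2\bar m\ge2r/t$ on the ball of radius $r$, and
$$f(\mu)=\bar m(\mu)-\frac{r\|\mu\|^2}{td}$$
is subharmonic there. Since $f$ is radial, $f(\mu)$ equals its average over the sphere of radius $\|\mu\|$. That average is at least $f(0)$. ∎

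**Proposition 5.** Suppose that $T$ is an $r$-separator and $T'$ is an $Ar$-separator, both with parameters $(A,\Delta,\sigma)$, and that $\rho\le Ar$. A successful test exists if
$$\gamma:=\frac{\rho^2}{64A^3r}\ \ge\ C\Big[\sigma\sqrt{\frac\ell n}+\Delta\Big(\frac\ell{n\varepsilon}+\eta\Big)\Big]. \tag{4}$$
It evaluates $T$ and $T'$ at most $O(1+n\Delta^2/\sigma^2)$ times, each to accuracy $\Delta/n$.

*Proof.* The test has four steps.

1. Draw $J=\lceil n\Delta^2/\sigma^2\rceil$ independent shifts $\theta_j$ as in Lemma 4, applied to $T'$ at scale $Ar$. Define $V(X)=J^{-1}\sum_jT'(X+\theta_j)$.
2. Simulate an independent null dataset $X^0$. Define
$$S=\max\{T(X)-T(X^0),\ V(X)-V(X^0)\}.$$
3. Deterministically compute $\hat S$ with $|\hat S-S|\le2\Delta/n$.
4. Reject if $\hat S+5\Delta\zeta/(n\varepsilon)>\gamma/2$, where $\zeta$ is standard Laplace.

*Privacy.* Fix $X^0$ and the shifts. A common shift maps neighbours to neighbours, and averages and maxima preserve sensitivity bounds. So $S$ has sensitivity at most $\Delta/n$, and $\hat S$ at most $5\Delta/n$. The Laplace mechanism gives $\varepsilon$-DP.

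*Means.* First take uncorrupted data. Under the null, both differences in $S$ have mean zero. If $\|\mu\|\ge Ar$, the first has mean at least $4r\ge\gamma$. If $\rho\le\|\mu\|\le Ar$, the second has mean at least $\gamma$ by Lemma 4.

*Fluctuations.* Given the shifts, $V$ is an average of variables satisfying property 3. By Jensen's inequality it satisfies the same bound around its conditional mean. That conditional mean is an average of $J$ i.i.d. variables of range at most $\Delta$, so Hoeffding's inequality applies to it.

It follows that all four variables in $S$ lie within $\gamma/16$ of their means, except with probability $C\exp(-cn\gamma^2/\sigma^2)\le\beta/2$. On this event $S\le\gamma/8$ under the null and $S\ge7\gamma/8$ under the alternative.

Corruption moves $S$ by at most $\eta\Delta$. By (4), this and the numerical error are each at most $\gamma/10$. So is the absolute value of the Laplace noise, except with probability $\beta/2$. The decision is then correct. ∎

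## 3. Constructing separators

Below, $z$ is a standard normal variable, $\mathrm{clip}_a$ is projection onto $[-a,a]$, and the norm of a matrix is its operator norm.

### 3.1 High dimension

**Lemma 6.** There is an absolute constant $A$ with the following property. If $n\le10^8d$ and $r\ge(d/n)^{1/4}$, there is a polynomial-time $r$-separator with parameters $(A,20r,20r)$.

*Proof.* Let $\mathcal W$ be the set of symmetric $n\times n$ matrices $W$ with $W\succeq ww^\top$, where $w$ is the vector of diagonal entries of $W$. This is the usual semidefinite relaxation of subsets of $[n]$. It is convex by the Schur complement, and $w_i\ge w_i^2$ gives $w\in[0,1]^n$. For symmetric $B$ define
$$F(B)=\min_{W\in\mathcal W}\Big\{\|B\circ W\|+\frac1n\sum_i(1-w_i)\Big\},$$
where $\circ$ is the entrywise product. We need four properties of $F$.

(i) $0\le F(B)\le\|B\|$. For the upper bound, take $W=\mathbf 1\mathbf 1^\top$.

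(ii) If $B$ and $B'$ differ only in row and column $i$, then $|F(B)-F(B')|\le1/n$. To see this, let $\Pi$ be the projection that sets coordinate $i$ to zero. For $W\in\mathcal W$, the matrix $W'=\Pi W\Pi$ lies in $\mathcal W$, and $B'\circ W'=\Pi(B\circ W)\Pi$. The norm term does not increase, and the penalty increases by at most $1/n$.

(iii) $|F(B+D)-F(B)|\le\|D\|$ for symmetric $D$. Indeed, the Schur product theorem gives $\pm D\circ W\preceq\|D\|\,\mathrm{diag}(w)\preceq\|D\|I$.

(iv) $F(uu^\top/n)\ge\frac{3}{4n}\,\#\{i:|u_i|\ge1\}$. Indeed, $(uu^\top)\circ W\succeq(u\circ w)(u\circ w)^\top$. So the objective is at least $n^{-1}\sum_i(u_i^2w_i^2+1-w_i)$, and $w_i^2+1-w_i\ge3/4$.

Now set
$$B(X)=\frac{XX^\top-(d-1)I_n}{nA^2r^2},\qquad T(X)=20r\,F(B(X)).$$
This statistic is orthogonally invariant and has sensitivity at most $20r/n$ by (ii). So properties 1–3 hold.

For property 4, rotate $\mu$ onto the first axis. Then
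$$XX^\top-(d-1)I=yy^\top+D,\qquad D=GG^\top-(d-1)I,$$
where $y\sim N(\|\mu\|\mathbf 1,I_n)$ and $G$ is an $n\times(d-1)$ standard Gaussian matrix. The standard Wishart bound is $E\|D\|\le C(\sqrt{nd}+n)$. Since $r^2\ge\sqrt{d/n}\ge10^{-4}$, this is at most $Cnr^2$.

For $\|\mu\|\le r$ we also have $E\|y\|^2\le n(r^2+1)\le Cnr^2$. Choose $A$ so that the sum of these two bounds is at most $nA^2r^2/20$.

If $\|\mu\|\le r$, then (i) gives $E_\mu F\le1/20$. If $\|\mu\|\ge Ar$, then $P(y_i\ge Ar)\ge1/2$, so (iii) and (iv) give $E_\mu F\ge3/8-1/20\ge1/4$. This proves property 4.

Computation is treated in Section 3.3. ∎

### 3.2 Low dimension

**Lemma 7.** Let $\sqrt{d/n}\le r\le1/100$ and $a=\sqrt{2\log(2/r)}$. There is a polynomial-time $r$-separator with parameters $(100,a,1)$. Without a time bound, there is one with parameters $(100,1,1)$.

*Proof.* Let $\mathcal K=\{(v,Q):Q\succeq vv^\top,\ \operatorname{tr}Q\le1\}$. For $(v,Q)\in\mathcal K$ put
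$$q(x)=a^2+2a\langle v,x\rangle+x^\top Qx=(a+\langle v,x\rangle)^2+x^\top(Q-vv^\top)x\ \ge\ 0.$$
Define the orthogonally invariant statistic
$$T_0(X)=\frac1a\Big[\max_{(v,Q)\in\mathcal K}\ \frac1n\sum_i\min\{q(X_i),4a^2\}-a^2-1\Big].$$
Each summand lies in $[0,4a^2]$, so the sensitivity is at most $4a/n$.

*Concentration.* The function $\sqrt q$ is the Euclidean norm of an affine map whose linear part has squared norm $\|Q\|\le1$. So $\min\{q,4a^2\}$ is $4a$-Lipschitz, and $T_0$ is $(4/\sqrt n)$-Lipschitz in the Frobenius norm. Gaussian concentration gives property 3 with $\sigma=4$.

*Upper bound on the mean.* Dropping the truncation gives
$$T_0\le2\|\bar X\|+\frac{\|X\|^2/n-1}{a},$$
where $\bar X$ is the sample mean. Let $\|\mu\|\le r$. Then $E\|\bar X\|\le2r$. Gordon's bound gives $E\|X\|\le\sqrt n+\sqrt d+\sqrt n\,r$, and the Gaussian Poincaré inequality gives $\operatorname{Var}\|X\|\le1$. Therefore
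$$E\|X\|^2/n\le(1+2r)^2+r^2\le1+9r,$$
and $E_\mu T_0\le13r$.

*Lower bound on the mean.* Take a unit vector $v$ in the direction of $\mu$, and $Q=vv^\top$. We have
$$\min\{(a+y)^2,4a^2\}\ge\psi(y):=(a+\mathrm{clip}_a\,y)^2,$$
and $\psi$ is nondecreasing. By symmetry,
$$E\psi(z)=a^2+1-E(z^2-a^2)_+\ge a^2+1-2e^{-a^2/2}=a^2+1-r.$$
For $0\le u\le1$,
$$\frac d{du}E\psi(u+z)\ge2a\,P(0\le u+z\le1)\ge\frac{2a}3.$$
Hence $E_\mu T_0\ge\frac23\min\{\|\mu\|,1\}-r$ for every $\mu$. This is at least $65r$ when $\|\mu\|\ge100r$. So $T_0/13$ is the first separator.

For the second, let
$$T_1(X)=\max_{\|v\|=1}\frac1n\sum_i\mathrm{clip}_1\langle v,X_i\rangle.$$
Its sensitivity is at most $2/n$. Symmetrization and contraction give $E_0T_1\le2\sqrt{d/n}$, so $E_\mu T_1\le\|\mu\|+2r$. Taking $v$ in the direction of $\mu$ and differentiating as above gives $E_\mu T_1\ge\frac13\min\{\|\mu\|,1\}$. So $T_1/3$ is the second separator. ∎

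### 3.3 Computation

Computing $F$ means minimizing a convex function over $\mathcal W$. Computing $T_0$ means maximizing a concave function over $\mathcal K$, because $q(X_i)$ is affine in $(v,Q)$. Both are semidefinite programs of polynomial size.

The sets $\mathcal W$ and $\mathcal K$ do not depend on the data. Each has polynomial diameter and contains a ball of inverse-polynomial radius, centred at $I/(2n)$ and $(0,I/(2d))$ respectively. The ellipsoid method [9] therefore gives the accuracy needed in Proposition 5 in polynomial time, on every input.

## 4. Proofs of Theorem 1 and Corollary 2

### Theorem 1(a) and (b)

Suppose $n\le10^8d$. Take $A$ from Lemma 6 and set $r=\max\{(d/n)^{1/4},\rho/A\}$. That lemma gives separators at scales $r$ and $Ar$ with $\Delta=\sigma=20Ar$. Moreover,
$$\gamma/\Delta\asymp\rho^2/r^2\asymp\min\{1,\rho^2\sqrt{n/d}\}\ge\Gamma.$$
So (4) follows from the condition in (b), and the test runs in polynomial time.

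Suppose $n>10^8d$. Replace $\rho$ by $\min\{\rho,1/100\}$. This enlarges the alternative and changes $\Gamma$ and $L$ by at most constant factors. Set $r=\max\{\sqrt{d/n},\rho/100\}\le10^{-4}$. Lemma 7 applies at scales $r$ and $100r$, and
$$\gamma\asymp\rho^2/r\asymp\Gamma.$$
The efficient separators have $\sigma=1$ and $\Delta\le\sqrt{2\log(2/r)}\le C\sqrt L$, which gives (a). The other separators have $\sigma=\Delta=1$, which gives (b).

In both cases the efficient test solves $O(nL)$ semidefinite programs. ∎

### Theorem 1(c)

We use a transportation inequality, as in [11, 13]. Suppose that a successful test exists. Let $P_0$ be the null law of the sample, and let $Q$ be its law under one of two priors on $\mu$.

- For a point mass at a vector of norm $\rho$, we have $\mathrm{KL}(Q\|P_0)=n\rho^2/2$.
- For $N(0,vI)$ with $v=300\rho^2/d$, we have $\mathrm{KL}(Q\|P_0)=\frac d2\big(nv-\log(1+nv)\big)\le dn^2v^2/4$. By (3), $\|\mu\|\ge\rho$ with probability at least $0.9$.

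For the better prior, $\mathrm{KL}(Q\|P_0)\le Cn\Gamma_0^2$, where $\Gamma_0=\min\{\rho,\rho^2\sqrt{n/d}\}$. The test rejects with probability at least $0.8$ under $Q$ and at most $\beta$ under $P_0$. Data processing gives $\mathrm{KL}\ge0.8\ell-\log2\ge0.4\ell$. So $\Gamma_0\ge c\sqrt{\ell/n}$.

Since $P_0$ is a product measure, Marton's inequality [3, Chapter 8] couples $Q$ and $P_0$ with expected Hamming distance at most $\sqrt{n\,\mathrm{KL}/2}$. The distance is also at most $n$. By Markov's inequality, it is at most $k=Cn\Gamma$ with probability at least $0.9$.

Group privacy now gives $\beta\ge0.7e^{-\varepsilon k}$, so $\Gamma\ge c\ell/(n\varepsilon)$. If $\eta n\ge k$, an adversary could replace a null sample by its coupled partner whenever they are within distance $k$. This would force rejection with probability at least $0.7$. So $\Gamma\ge c\eta$.

Finally, either $\Gamma=\Gamma_0$, or $\Gamma=1$ and the privacy bound gives $\ell\le Cn$. In both cases $\Gamma\ge c\sqrt{\ell/n}$. ∎

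### Corollary 2

We convert Boolean records into nearly Gaussian ones and treat the conversion error as contamination.

Let $\lambda=C\log(2nd/\rho)$ with $C$ large. Choose $n=\tilde O(n^*)$ so that $\Gamma\ge\lambda^5\big(n^{-1/2}+(n\varepsilon)^{-1}\big)$. Put $\rho'=\rho/(2\lambda)$, and let $\Gamma'\ge\Gamma/(4\lambda^2)$ be the value of $\Gamma$ at $\rho'$.

We run at most $\lambda$ tests, each with privacy $\varepsilon/\lambda$ and error $1/(100\lambda)$, and reject if any of them rejects.

The first test adds Laplace noise to $\|\bar X\|_\infty$, which has sensitivity $2/n$, and compares the result with $\Gamma'/2$. By Hoeffding's inequality it distinguishes $\mu=0$ from $\|\mu\|_\infty\ge\Gamma'$.

The other tests are indexed by $t=2^{-j}/\lambda$, for $0\le j\le\log_2(2\sqrt d/\rho)$. Independently replace each entry $x$ of the data by a draw from the density
$$\phi(y)\big(1+x\,\mathrm{clip}_1(ty)\big),$$
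where $\phi$ is the standard normal density. Apply Theorem 1(a) with radius $\rho'$ and $\eta=\Gamma'/\lambda$. Its condition holds because $L\le\lambda$. The conversion acts separately on records, so it preserves privacy. Under the null its output is exactly standard Gaussian.

Suppose $\|\mu\|\ge\rho$ and $\|\mu\|_\infty<\Gamma'$. Some $t$ satisfies $\rho'\le t\|\mu\|\le2\rho'\le1/\lambda$. Put $\nu=t\mu$. Output coordinate $k$ has density $\phi(y)(1+\mu_k\,\mathrm{clip}_1(ty))$, and
$$\big|1+\mu_k\,\mathrm{clip}_1(ty)-e^{\nu_ky-\nu_k^2/2}\big|\le C\nu_k^2(1+y^2)e^{|y|}+|y|\,\mathbf 1\{|y|>\lambda\}.$$
Its $\chi^2$ divergence from $N(\nu_k,1)$ is therefore at most $C(\nu_k^4+e^{-c\lambda^2})$. Use $\mathrm{KL}\le\chi^2$, additivity over coordinates and Pinsker's inequality. The total variation distance of an output record from $N(\nu,I)$ is then at most
$$C\big(\|\nu\|_\infty\|\nu\|+\sqrt d\,e^{-c\lambda^2}\big)\le C\Gamma'/\lambda^2.$$
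By maximal coupling and Markov's inequality, the output is an $\eta$-corrupted sample from $N(\nu,I)$, except with probability $C/\lambda$. So this test rejects with probability at least $0.9$. ∎

## 5. Proof of Theorem 3

Constants in this section may depend on $d,s,R,M,\alpha,\beta$.

### 5.1 The test

We use binning as in [2, 12, 13], and the four-sample statistic of [7], which was used privately in [13, 17]. Its Fourier analysis follows [6], and the private multiscale maximum follows [13]. The new ingredient is a frequency cutoff chosen so that the null fluctuations are no larger than the privacy noise.

Independence testing reduces to two-sample testing. Split the data into thirds, keep the first third, and pair the first components of the second third with the second components of the last. Each original record affects at most one new record. We may also assume that $n$ is large, since $\|p-q\|_2^2\le2M$.

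For $\tau\ge1$ define the even function
$$H_\tau(x)=\int_0^{1/\tau}\frac{1-\cos tx}{t^2}\,dt.$$
It satisfies $|H_\tau'|\le2$, by the bound on the sine integral, and $|H_\tau''|\le1/\tau$. Put
$$G=H_\tau(x-y)+H_\tau(x'-y')-H_\tau(x-x')-H_\tau(y-y').$$
Equivalently, $G=\int_{y'}^x[H'_\tau(u-y)-H'_\tau(u-x')]\,du$. So $G$ changes sign when $x$ and $y'$ are exchanged, and
$$|G|\le\frac{|x-y'|\,|x'-y|}{\tau},\qquad |\partial_xG|,\ |\partial_{y'}G|\le\min\Big\{4,\frac{|x'-y|}\tau\Big\}. \tag{5}$$
The derivatives in $x'$ and $y$ satisfy the same bound with $|x-y'|$ in place of $|x'-y|$.

Take four disjoint groups of observations with independent $\mathrm{Poisson}(n/4)$ sizes, two from each sample. Accept if the samples are too small to supply them. This event does not depend on the data and has probability at most $2e^{-cn}$, so we may analyse the test with unlimited samples.

Let $\mathcal B$ be a nonempty set of powers of two in $[n^{-2},1]$. Put
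$$K=\max\{1,1/\xi\},\qquad \Lambda=\log(e|\mathcal B|),\qquad \tau_b=1+\sqrt{nb}+\frac{n\sqrt{b\Lambda}}K.$$
For $b\in\mathcal B$, partition $\mathbb R^d$ into cubes of volume $b$. In each cube, let $x,x'$ be the counts of the two groups from $p$, and $y,y'$ those from $q$. Let $Z_b$ be the sum of $G$ over the cubes, with $\tau=\tau_b$. Empty cubes contribute zero. By (5), $Z^{(0)}=\max_bZ_b$ has sensitivity at most $8$.

We calibrate as in [14]. For $1\le j\le J=\lceil1/\alpha\rceil$, give every pooled point a fresh uniform group label and recompute the statistic to get $Z^{(j)}$. With independent standard Laplace variables $\zeta_j$, reject if
$$Z^{(0)}+16K\zeta_0>\max_{1\le j\le J}\big(Z^{(j)}+16K\zeta_j\big).$$

*Level.* Under the null, the original labels are i.i.d. uniform given the pooled points. The $J+1$ noisy statistics are therefore exchangeable, and the level is at most $1/(J+1)\le\alpha$.

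*Privacy.* Fix all auxiliary randomness except $\zeta_0$. The decision thresholds a statistic of sensitivity at most $16$ plus Laplace noise of scale at least $16/\xi$. This is $(\varepsilon,\delta)$-DP [14, Lemma 4].

### 5.2 Power

**Relabelled statistics.** After relabelling, all counts at a given scale are independent Poisson variables. The four counts in a cube have a common mean $\bar\lambda\le Mnb$, and $\sum\bar\lambda\le n$. For $V_b=\sum(x-y')^2(x'-y)^2$, this gives
$$EV_b\le Cn^2b,\qquad \operatorname{Var}V_b\le\sum(2\bar\lambda+12\bar\lambda^2)^2\le C(n^2b+n^4b^3).$$
For large $D$, Chebyshev's inequality gives
$$P(V_b>Dn^2b)\le CD^{-2}\big((n^2b)^{-1}+b\big).$$
These bounds sum over $\mathcal B$ to at most $CD^{-2}$.

When $V_b\le Dn^2b$, (5) gives $\sum G^2\le DK^2/\Lambda$. At each scale the terms $G$ are independent and symmetric. Apply Hoeffding's inequality conditionally on their absolute values to get
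$$P(Z^{(j)}>DK)\le CD^{-2}+|\mathcal B|e^{-D\Lambda/2}\qquad(j\ge1). \tag{6}$$
This tends to zero as $D\to\infty$, uniformly in $n$, $\xi$ and $\mathcal B$.

**The original statistic.** Fix $b$. In a cube, let $\lambda,\nu\le Mnb$ be the two Poisson means, and put $u=\lambda-\nu$. With $\varphi_\lambda(t)=\exp(\lambda(e^{it}-1))$,
$$EG=\int_0^{1/\tau}\frac{|\varphi_\lambda(t)-\varphi_\nu(t)|^2}{t^2}\,dt.$$
Since $\tau^2\ge nb$, both characteristic functions have modulus at least $e^{-M/2}$ on this interval. Their phases differ by $u\sin t$. So the integrand is at least $cu^2$ for $t\le1/(\tau+|u|)$, and
$$EZ_b\ge c\gamma,\qquad \gamma:=\sum_{\text{cubes}}\frac{u^2}{\tau+|u|}.$$

The Poisson Poincaré inequality states that $\operatorname{Var}f(N)\le\lambda E\big(f(N+1)-f(N)\big)^2$ for $N\sim\mathrm{Poisson}(\lambda)$. Tensorizing it and using (5) gives
$$\operatorname{Var}G\le C(\lambda+\nu)\Big[\frac{\lambda+\nu}{\tau^2}+\min\Big\{1,\frac{u^2}{\tau^2}\Big\}\Big].$$
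The minimum is at most $2u^2/(\tau(\tau+|u|))$. Since $nb\le n\sqrt b\le K\tau$, summing gives
$$\operatorname{Var}Z_b\le C\Big(\frac{n^2b}{\tau^2}+\frac{nb\,\gamma}\tau\Big)\le C(K^2+K\gamma).$$
By Chebyshev's inequality and (6), the test has power $1-\beta$ once $\gamma\ge CK$ for some $b\in\mathcal B$.

**Conversion to $L_2$.** View $u$ as a sequence indexed by cubes. We have $\gamma\ge\|u\|_2^2/(\tau+\|u\|_\infty)$ and $\|u\|_\infty\le\min\{Mnb,\|u\|_2\}$. Also $K\sqrt{nb}\le\min\{K+Knb,\ nb+K^2\}$. It therefore suffices that
$$\|u\|_2^2\ge C\big[n\sqrt{b\Lambda}+K+\min\{Knb,K^2\}\big].$$

Let $f=p-q$ and $h=b^{1/d}$, and let $\Pi$ denote averaging over the cubes. Then $\|u\|_2^2=(n/4)^2\,b\,\|\Pi f\|_2^2$. Split $f$ at frequency $\|\omega\|=1/h$. The high part has norm at most $Rh^s$ by (1). The low part has gradient norm at most $\|f\|_2/h$. The Poincaré inequality on each cube gives
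$$\|f-\Pi f\|_2\le\|f\|_2/\pi+Rh^s.$$
Consequently the test has power $1-\beta$ if, for some $b\in\mathcal B$,
$$\|f\|_2^2\ge C\Big[b^{2s/d}+\frac{\sqrt\Lambda}{n\sqrt b}+\frac K{n^2b}+\min\Big\{\frac Kn,\frac{K^2}{n^2b}\Big\}\Big]. \tag{7}$$

Let $\varrho$ be the rate in Theorem 3, with $n/\sqrt\Lambda$ in place of $n$ in its first term. Let $b$ be the smallest power of two that is at least $\min\{1,\varrho\}^{d/s}$. Then $b\in[n^{-2},1]$, and each term in (7) is $O(\varrho^2)$.

Taking $\mathcal B=\{b\}$ gives $\Lambda=1$ and proves the upper bound. Taking all powers of two in $[n^{-2},1]$ gives $\Lambda\asymp\log\log n$ and proves the adaptive statement.

### 5.3 Lower bound

We use the coupling method of [1]. The rejection probability of an $(\varepsilon,\delta)$-DP test changes by at most $1-e^{-\varepsilon}+\delta\le\xi$ between neighbours. So for any coupling of a null sample with a mixture of alternatives, a valid test requires
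$$\xi\,E\,d_{\rm Ham}\ge1-\alpha-\beta. \tag{8}$$

Let $q$ be uniform on a cube of volume $2/M$. Fix a nonzero $\psi\in C_c^\infty((0,1)^d)$ with $|\psi|\le1$ that is a product of one-dimensional functions of integral zero. Place dilated copies $\psi_1,\dots,\psi_k$, with unchanged amplitude, in disjoint subcubes of side $h$. For $a\le1/2$ and uniform random signs $\sigma_j$, put
$$p_\sigma=q\Big(1+a\sum_j\sigma_j\psi_j\Big).$$
These densities are bounded by $M$ and have the same two marginals as $q$. So they serve for both testing problems. In the two-sample problem, the second sample is always drawn from $q$.

We have $\|p_\sigma-q\|_2^2\asymp a^2kh^d$. The Sobolev integral in (1) is at most $Ca^2kh^{d-2s}$. For integer $s$ this follows from the disjoint supports. For other $s$ it follows by Hölder's inequality between orders $0$ and $\lceil s\rceil$. Thus (1) holds if $a^2kh^d\le ch^{2s}$.

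*First term.* Take $k\asymp h^{-d}$ and $a=ch^s$, so the separation is of order $h^s$. Put $w=\int q\psi_j^2\le1/k$. For the mixture, Ingster's calculation [12] gives
$$1+\chi^2=E\Big(1+a^2w\sum_j\sigma_j\sigma'_j\Big)^n\le\exp\Big(\frac{n^2a^4}{2k}\Big).$$
No test succeeds if $n^2h^{4s+d}$ is a small enough constant.

*Second term.* Use the same family and generate the mixture sample sequentially. Given the past, the next point has density $q(1+a\sum_j\hat\sigma_j\psi_j)$, where $\hat\sigma_j$ is the posterior mean of $\sigma_j$.

If $N_j$ earlier points lie in subcube $j$, the posterior log-odds of $\sigma_j$ are at most $CaN_j$ in absolute value. So $|\hat\sigma_j|\le CaN_j$. The conditional total variation distance from $q$ is then at most $Ca^2\sum_jN_j/k\le Ca^2n/k$.

Successive maximal couplings give $E\,d_{\rm Ham}\le Cn^2h^{2s+d}$. This violates (8) if $\xi n^2h^{2s+d}$ is a small enough constant.

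*Third term.* Put $s'=\max\{s,d/2\}$, and take $k=1$ and $a=ch^{s'-d/2}$. The separation is of order $h^{s'}$. Maximal coupling of each record gives
$$E\,d_{\rm Ham}\le Cnah^d\le Cnh^{s'+d/2}.$$
So (8) gives $\rho^*\gtrsim(n\xi)^{-2s'/(2s'+d)}$, which is the third term.

Since $n\xi\ge1$, each choice of $h$ is at most a small constant, so the subcubes fit. ∎

## 6. What remains open

We do not prove that the factor $\sqrt L$ in Theorem 1(a) is necessary. Removing it in all regimes would give an efficient test that tolerates $\eta\asymp\rho$. The statistical query lower bounds of [8] are evidence against this, since they place the efficient threshold near $\rho\asymp\eta\sqrt{\log(1/\eta)}$.

Theorem 1 assumes a known covariance. It does not cover the variant in [15] with unknown bounded covariance.
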